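\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal O}

\title{A short proof of the flapping of analytic weak-stable manifolds\\ near a saddle-node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On its way to a saddle-node bifurcation, the node of a planar analytic vector field passes through infinitely many resonances. Between consecutive resonances it has exactly one analytic weak-stable manifold. Kristiansen and Szmolyan, building on work of Merle, Rapha\"el, Rodnianski and Szeftel, proved that this manifold ``flaps'' in a way dictated by the growth of the Taylor coefficients of the center manifold. We give a short proof of their theorem. We continue the unstable manifold of the saddle around the node, through the upper and through the lower complex half-plane, and read everything off from the difference of the two continuations. The tools are one contraction, one scalar linear equation and Cauchy's formula. The proof needs neither of the two technical hypotheses of the original theorem, which confirms the conjecture that they can be dropped.
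\end{abstract}

\tableofcontents

\section{Introduction}
We study the family
\begin{equation}\label{eq:system}
\begin{aligned}
\dot x&=x(x-\epsilon),\\
\dot y&=-(1+a^\epsilon x)y+g^\epsilon(x,y),
\end{aligned}
\end{equation}
for $0\le\epsilon\ll1$, where $g^\epsilon=\cO(x^2,xy^2)$ is analytic. Every generic analytic unfolding of a planar saddle-node can be given this form on the side of the bifurcation where the equilibria exist, see \cite[Theorem 2.2]{Rou05} and \cite[Theorem 3.1]{KS}. Invariant graphs $y=y(x)$ are solutions of
\begin{equation}\label{eq:ode}
x(x-\epsilon)y'=-(1+a^\epsilon x)y+g^\epsilon(x,y).
\end{equation}

For $\epsilon=0$, comparing coefficients shows that \eqref{eq:ode} has a unique formal solution without constant term, $\widehat m^0=\sum_{k\ge2}m_k^0x^k$. It is the Taylor series of every smooth center manifold $W^c$, and an analytic center manifold exists precisely when it converges.

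For $\epsilon>0$ there is a saddle on the line $x=\epsilon$, with unstable manifold $W^u$, and a node at the origin, with eigenvalues $-\epsilon$ and $-1$. We write
\[
\lambda:=\epsilon^{-1}=N+\alpha,\qquad N:=\lfloor\epsilon^{-1}\rfloor,
\]
and call $\epsilon$ \emph{nonresonant} if $\alpha\in(0,1)$. In that case Poincar\'e's theorem \cite[Theorem 2.15]{DLA} says that the node is analytically conjugate to its linear part. Exactly one invariant curve tangent to the $x$-axis is then analytic. This is the \emph{analytic weak-stable manifold}
\[
W^{ws}:\quad y=m^\epsilon(x)=\cO(x^2).
\]
The problem is to locate it as $\epsilon\to0$.

\subsection{Informal statement of the results}
Kristiansen and Szmolyan \cite[Theorem 1.1]{KS} proved the following theorem under two additional hypotheses: $a^0>-2$, and the $y$-dependent part of $g^\epsilon$ is small. They conjectured that both are superfluous. We prove it without them.

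\begin{theorem}\label{thm:informal}
The limit
\begin{equation}\label{eq:S}
S^0:=\lim_{k\to\infty}\frac{(-1)^km_k^0}{\Gamma(k+a^0)}
\end{equation}
exists. If $S^0\neq0$, then the following holds for all sufficiently small nonresonant $\epsilon>0$.
\begin{enumerate}
\item The center manifold $W^c$ of the limiting system is not analytic.
\item $W^{ws}$ and $W^u$ are disjoint.
\item In the strip $0<x<\epsilon$, $W^{ws}$ lies above $W^u$ if $(-1)^NS^0>0$ and below it otherwise.
\item In $x<0$, $W^{ws}$ flaps: for a fixed small $c>0$, it reaches $y=c\operatorname{sign}S^0$ when $\alpha$ is close to $0$, and $y=-c\operatorname{sign}S^0$ when $\alpha$ is close to $1$.
\end{enumerate}
\end{theorem}

The precise statements, including the quantitative tracking estimate of \cite{KS}, are in Section \ref{sec:main}. Behind items 2--4 is a single formula. With $E(x)=|x|^\lambda(\epsilon-x)^{-\lambda-a^\epsilon}$,
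\begin{equation}\label{eq:informal}
m^\epsilon(x)\approx\frac{\pi S^0}{\sin\pi\lambda}\,E(x)\quad(x>0),\qquad
m^\epsilon(x)\approx\pi S^0\cot(\pi\lambda)\,E(x)\quad(x<0).
\end{equation}
Flapping is the change of sign of the cotangent.

\subsection{Further background}
The phenomenon was discovered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in their construction of smooth self-similar solutions of the compressible Euler equations. The proofs in \cite{MRRS} and \cite{KS} estimate the Taylor coefficients of $m^\epsilon$ up to order $N$ and then solve an integral equation for the remainder. In \cite{KS} this requires convolution inequalities for gamma-type weights, bounds on all powers of the truncated series, and a weighted operator theory that is uniform in $\alpha$. Kristiansen \cite{Kri} later established the limit \eqref{eq:S} without the two hypotheses, by Borel--Laplace methods and a bootstrap. That paper concerns $\epsilon=0$, and asks whether $S^0=0$ forces $\widehat m^0$ to converge \cite[Question I]{Kri}. Our proof shows that it does.

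The ingredients we use come from the complex theory of saddle-nodes, which goes back to Martinet and Ramis \cite{MR}, and we do not claim them as new.
\begin{itemize}
\item Glutsyuk \cite{Glu}, Rousseau and Teyssier \cite{RT} and Klime\v s \cite{Kli} showed, in much greater generality, that sectorial center manifolds are limits of invariant manifolds of the unfolding. Lemma \ref{lem:phi} is an elementary case of such results. We prove it directly, in the complex time coordinate that also appears in \cite{Kli}.
\item Rousseau \cite{Rou05,Rou20} explained the divergence of $\widehat m^0$ as the limit of a mismatch between $W^u$ and $W^{ws}$. This is the qualitative content of item 2 and the closest precursor of our argument. For the hypergeometric equation, Zhang \cite{Zha} and Lambert and Rousseau \cite{LR} obtained the Stokes multipliers explicitly by confluence.
\item Recovering Taylor coefficients from the jump across a cut is the Cauchy--Heine method \cite{Bal}. For the link between Stokes constants and late coefficients in nonlinear systems, see Costin and Kruskal \cite{CK}.
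\item Studying the difference of two solutions through the linear equation it satisfies is standard in splitting problems, see e.g.\ \cite{BCS}.
\end{itemize}
Our contribution is to show that these ideas give the estimate \eqref{eq:informal}, uniformly up to the resonances, and with it the whole theorem. No result from the works just listed, or from \cite{KS,MRRS,Kri}, is used in the proofs.

\subsection{Outline}
Section \ref{sec:example} treats a linear example. Section \ref{sec:main} states the results precisely. They are proved in Section \ref{sec:cm} (center manifold) and Section \ref{sec:node} (weak-stable manifold). Section \ref{sec:discussion} contains some closing comments.

\section{A motivating example}\label{sec:example}
From now on we often write $a$, $g$, $m$ for $a^\epsilon$, $g^\epsilon$, $m^\epsilon$. All $\cO$-terms are uniform in $x$ and in small $\epsilon$, and in particular in $\alpha$.

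For a power series $y=\sum y_kx^k$ we have
\begin{equation}\label{eq:rec}
x(x-\epsilon)y'+(1+ax)y=\sum_k\bigl((1-\epsilon k)y_k+(k-1+a)y_{k-1}\bigr)x^k.
\end{equation}
Fix an integer $p\ge2$ with $p+a^0>0$, and put
\[
w_k:=\frac{\Gamma(k+a)}{\prod_{j=1}^k(1-\epsilon j)},\qquad m_*(x):=\sum_{k\ge p}(-1)^kw_kx^k.
\]
By \eqref{eq:rec}, $m_*$ solves \eqref{eq:ode} with $g$ replaced by
\begin{equation}\label{eq:model}
g_*(x):=(-1)^p(1-\epsilon p)w_p\,x^p.
\end{equation}
For $\epsilon=0$ we have $w_k=\Gamma(k+a^0)$, so the limit \eqref{eq:S} equals $1$ in this example. For nonresonant $\epsilon>0$ the series converges in $|x|<\epsilon$ and gives the analytic weak-stable manifold of the example. Up to scaling and sign, its tail is the function by which $W^{ws}$ is tracked in \cite{KS}:
\[
\overline V^\epsilon(\overline x):=\frac{\Gamma(\alpha)\Gamma(1-\alpha)}{\epsilon\,\Gamma(\lambda)}\sum_{k\ge N}\frac{\Gamma(k+a)}{\Gamma(k+1-\lambda)}\,\overline x^{\,k},\qquad|\overline x|<1.
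\]

\begin{lemma}\label{lem:model}
For $|\overline x|\le\frac34$ we have $m_*(\epsilon\overline x)=(-1)^N\epsilon\overline V^\epsilon(\overline x)+\cO(\epsilon^2)$.
\end{lemma}
\begin{proof}
We have $\epsilon^kw_k=\Gamma(k+a)\Gamma(\lambda-k)/\Gamma(\lambda)$, and the reflection formula gives
\[
(-1)^k\,\Gamma(\lambda-k)\Gamma(k+1-\lambda)=\frac{\pi}{\sin\pi\lambda}=(-1)^N\Gamma(\alpha)\Gamma(1-\alpha).
\]
So the terms of $m_*(\epsilon\overline x)$ with $k\ge N$ add up to $(-1)^N\epsilon\overline V^\epsilon(\overline x)$.

The remaining terms are bounded by $b_k:=(3\epsilon/4)^kw_k$, $p\le k<N$. The ratio $b_k/b_{k-1}=\frac34\frac{k-1+a}{\lambda-k}$ is positive and increasing for $p<k<N$, so in this range $b_k\le\max(b_{p+1},b_{N-1})$. Now $b_p=\cO(\epsilon^2)$, $b_{p+1}=\cO(\epsilon^3)$, and
\[
b_{N-1}=\Bigl(\frac34\Bigr)^{N-1}\frac{\Gamma(1+\alpha)\Gamma(N-1+a)}{\Gamma(N+\alpha)}
\]
is exponentially small. The sum is therefore $\cO(\epsilon^2)+N\,\cO(\epsilon^3)=\cO(\epsilon^2)$.
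\end{proof}

In this example the factor $\pi/\sin\pi\lambda$ of \eqref{eq:informal} comes from an explicit series. In general it will come from the monodromy of $x^\lambda$.

\section{Main results}\label{sec:main}
Our only assumption is the following.
\begin{hypothesis}\label{hyp}
There are $\rho,M>0$ such that, for all small $\epsilon\ge0$, the function $g^\epsilon$ is holomorphic near the polydisc $P=\{|x|,|y|\le\rho\}$ and
\begin{equation}\label{eq:bounds}
|a^\epsilon|\le M,\qquad|g^\epsilon(x,0)|\le M|x|^2,\qquad|\partial_yg^\epsilon(x,y)|\le M|x|\,(|x|+|y|)\quad\text{on }P.
\end{equation}
Moreover, $a^\epsilon$ and the Taylor coefficients of $g^\epsilon$ are real, and $a^\epsilon\to a^0$, $g^\epsilon\to g^0$ uniformly on $P$ as $\epsilon\to0$.
\end{hypothesis}
In \cite{KS} the nonlinearity is
\begin{equation}\label{eq:KSform}
g^\epsilon=\sum_{k\ge2}f_k^\epsilon x^k+\mu\Bigl(\sum_{k\ge2}h_{k,1}^\epsilon x^ky+\sum_{k\ge1,\,l\ge2}h_{k,l}^\epsilon x^ky^l\Bigr),
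\end{equation}
with $|f_k^\epsilon|\le B\rho_0^{-k}$, $|h_{k,l}^\epsilon|\le\rho_0^{-k-l}$ and coefficients analytic in $\epsilon$. There $\mu$ is small and $a^0>-2$. Hypothesis \ref{hyp} holds for \eqref{eq:KSform} with $\rho=\rho_0/2$, whatever the values of $\mu$ and $a^0$.

The first result contains \cite[Theorem 3.2]{KS}.
\begin{theorem}\label{thm:cm}
Under Hypothesis \ref{hyp} there is a number $S^0\in\mathbb R$ with these properties.
\begin{enumerate}
\item\label{cm1} $(-1)^km_k^0/\Gamma(k+a^0)=S^0+\cO(k^{-1})$ as $k\to\infty$.
\item\label{cm2} An analytic center manifold exists if and only if $S^0=0$.
\item\label{cm3} $S^0$ is analytic in any parameters on which $a^0$ and $g^0$ depend analytically. For \eqref{eq:KSform}, and $f_2^0$ in a compact interval,
\[
\frac{\partial S^0}{\partial f_2^0}=\frac1{\Gamma(2+a^0)}+\cO(\mu).
\]
In particular this derivative is nonzero if $a^0>-2$ and $\mu$ is small.
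\end{enumerate}
\end{theorem}

For the second result we need the solution
\[
E^\epsilon(x):=|x|^{\lambda}(\epsilon-x)^{-\lambda-a^\epsilon}\quad(\epsilon>0,\ x<\epsilon),\qquad E^0(x):=e^{1/x}|x|^{-a^0}\quad(x<0)
\]
of the homogeneous equation
\begin{equation}\label{eq:hom}
x(x-\epsilon)E'=-(1+ax)E.
\end{equation}
For $x<0$ we have $E^\epsilon(x)=(1+\epsilon/|x|)^{-\lambda}(\epsilon+|x|)^{-a^\epsilon}\to E^0(x)$ as $\epsilon\to0$.

\begin{theorem}\label{thm:ws}
Under Hypothesis \ref{hyp} there are $r,C>0$ and real numbers $S^\epsilon\to S^0$ such that the following holds for all sufficiently small nonresonant $\epsilon>0$. Put
\[
T(x):=\frac{\pi S^\epsilon}{\sin\pi\lambda}\,E^\epsilon(x)\quad(0\le x<\epsilon),\qquad T(x):=\pi S^\epsilon\cot(\pi\lambda)\,E^\epsilon(x)\quad(x<0).
\]
\begin{enumerate}
\item\label{ws1} If $S^\epsilon\ne0$, then in the strip $0<x<\epsilon$ the manifold $W^{ws}$ lies strictly above $W^u$ when $(-1)^NS^\epsilon>0$, and strictly below it otherwise.
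\item\label{ws2} If $-r\le x\le\frac34\epsilon$ and $|T(x)|\le\rho/4$, then $m^\epsilon$ is defined on the whole segment from $0$ to $x$, and
\begin{equation}\label{eq:track}
|m^\epsilon(x)-T(x)|\le C|x|\,\bigl(|x|+|T(x)|\bigr).
\end{equation}
\item\label{ws3} Let $K,\upsilon>0$, and let $\epsilon$ be small depending on $K$ and $\upsilon$. If $|\overline x|\le\frac34$ and $|\overline V^\epsilon(\overline x)|\le K$, then $m^\epsilon$ is defined at $\epsilon\overline x$, and
\[
\bigl|\epsilon^{-1}m^\epsilon(\epsilon\overline x)-(-1)^NS^0\,\overline V^\epsilon(\overline x)\bigr|\le\upsilon.
\]
\end{enumerate}
\end{theorem}
Item \ref{ws3} contains \cite[Theorem 3.5]{KS}, where $\overline x$ is restricted to $[-\delta_2\epsilon,\frac34]$ with $\delta_2$ fixed. The next statement contains \cite[Corollary 3.6]{KS}, where $\alpha\le N^{a^0-N}$ or $1-\alpha\le N^{a^0-1-N}$ is required in item \ref{co2}.

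\begin{cor}\label{cor:flap}
Suppose that $S^0\ne0$, put $s=\operatorname{sign}S^0$, and let $0<c\le\rho/8$. There is an $\alpha_0>0$, independent of $\epsilon$, such that for all sufficiently small nonresonant $\epsilon>0$:
\begin{enumerate}
\item $W^{ws}\cap W^u=\emptyset$, and $W^{ws}$ meets $\{y=(-1)^Nsc\}$ in the strip $0<x<\epsilon$.
\item\label{co2} In $x<0$, $W^{ws}$ meets $\{y=sc\}$ if $\alpha\le\alpha_0$, and it meets $\{y=-sc\}$ if $1-\alpha\le\alpha_0$.
\end{enumerate}
\end{cor}
\begin{proof}
For small $\epsilon$, $S^\epsilon$ has sign $s$ and is bounded away from $0$. The lines $x=0$ and $x=\epsilon$ are invariant, so $W^{ws}$ and $W^u$ could only meet between them. Theorem \ref{thm:ws}, item \ref{ws1}, excludes this.

Decrease $r$ so that $Cr(r+\rho/4)\le\rho/8$, and take $\epsilon\le r$. Suppose that $|T(x)|=\rho/4$ at some $x\in[-r,\frac34\epsilon]$. By \eqref{eq:track}, $m(x)$ has the sign of $T(x)$ and $|m(x)|\ge c$. Hence $m$ takes the value $c\operatorname{sign}T(x)$ between $0$ and $x$.

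Recall that $T(0)=0$. A suitable $x>0$ always exists, because $E^\epsilon(\frac34\epsilon)=3^\lambda(\epsilon/4)^{-a}\to\infty$, and there $\operatorname{sign}T=(-1)^Ns$. A suitable $x<0$ exists once $|\cot\pi\alpha|$ exceeds a fixed constant, because $E^\epsilon(-r)\to E^0(-r)>0$, and there $\operatorname{sign}T=s\operatorname{sign}(\cot\pi\alpha)$.
\end{proof}
Theorems \ref{thm:cm} and \ref{thm:ws} and Corollary \ref{cor:flap} together give Theorem \ref{thm:informal}.

\subsection{Overview}
We continue $W^u$ (for $\epsilon=0$, the center manifold in $x>0$) to the negative $x$-axis, once above and once below the origin. The two continuations differ by essentially $2\pi iS^\epsilon E^\epsilon$, and this defines $S^\epsilon$. For $\epsilon=0$, Cauchy's formula converts the jump into the asymptotics of $m_k^0$. For $\epsilon>0$, the difference between $W^{ws}$ and $W^u$ is essentially a multiple of $x^\lambda$ near the node. Since $m^\epsilon$ has no jump, that multiple must cancel the jump of $W^u$, and this determines it.

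\section{The center manifold $W^c$: proof of Theorem \ref{thm:cm}}\label{sec:cm}
The two lemmas of this section hold for all small $\epsilon\ge0$, resonant or not. Their constants depend only on $\rho$ and $M$. Apart from the assertions about real data, they also hold for complex $a$ and $g$ satisfying \eqref{eq:bounds}. We use this for the dependence on parameters.

\subsection{Two complex solutions}
Let $D_\pm:=\{x\in\mathbb C:|x|\le r,\ \pm\im x\ge0\}\setminus\{0,\epsilon\}$.

\begin{lemma}\label{lem:phi}
There is an $r>0$ such that, for all small $\epsilon\ge0$, equation \eqref{eq:ode} has solutions $\phi_\pm^\epsilon$ on $D_\pm$, continuous on $D_\pm$ and holomorphic in its interior, with the following properties.
\begin{enumerate}
\item $|\phi_\pm^\epsilon(x)|\le4M|x|^2$, and $\phi_+^\epsilon=\phi_-^\epsilon$ on the positive real axis.
\item For fixed $x\in[-r,0)$, $\phi_\pm^\epsilon(x)$ is holomorphic in any parameters on which $a$ and $g$ depend holomorphically, and $\phi_\pm^\epsilon(x)\to\phi_\pm^0(x)$ as $\epsilon\to0$.
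\item For real data, $\phi_-^\epsilon$ is the complex conjugate of $\phi_+^\epsilon$ on the real axis, and the graph of $\phi_+^\epsilon$ over $(0,\epsilon)$ is a branch of $W^u$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The equation.} The substitution $y=x^2v$ turns the second equation of \eqref{eq:system} into
\[
\dot v=-v+H_\epsilon(x,v),\qquad H_\epsilon(x,v):=\bigl(2\epsilon-(2+a)x\bigr)v+x^{-2}g(x,x^2v).
\]
By \eqref{eq:bounds} there is an $r_0>0$ such that, for $\epsilon\le r_0$, the function $H_\epsilon$ is holomorphic on $\{|x|\le r_0,\ |v|\le4M\}$ and satisfies $|H_\epsilon(x,0)|\le M$ and $|\partial_vH_\epsilon|\le\frac14$ there. In particular $|H_\epsilon|\le2M$.

\emph{The domain.} The first equation of \eqref{eq:system} is solved by
\[
X_\epsilon(t):=\frac{\epsilon}{1-e^{\epsilon t}},\qquad X_0(t):=-\frac1t.
\]
The function $X_\epsilon$ maps $\{0\le\im t\le\pi/\epsilon\}\setminus\{0\}$ conformally onto $\{\im x\ge0\}\setminus\{0,\epsilon\}$. (For $\epsilon=0$ there is no upper bound on $\im t$.) Since $(1-e^\zeta)^{-1}+\zeta^{-1}$ is bounded on $|\im\zeta|\le\pi$,
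\begin{equation}\label{eq:X}
X_\epsilon(t)=-1/t+\cO(\epsilon)
\end{equation}
on this strip. Put $R=2/r_0$ and remove a triangle around $t=0$:
\[
\Sigma_\epsilon:=\{t:\ 0\le\im t\le\pi/\epsilon,\ \ |\re t|+\im t\ge R\}.
\]
We have $|t|\ge R/\sqrt2$ on $\Sigma_\epsilon$ and $|t|<R$ on the triangle. So for small $\epsilon$, \eqref{eq:X} gives $|X_\epsilon|\le r_0$ on $\Sigma_\epsilon$ and $D_+\subset X_\epsilon(\Sigma_\epsilon)$ with $r=r_0/4$. We also take $\pi/\epsilon>R$.

Each $t\in\Sigma_\epsilon$ is reached from $\re\tau=-\infty$ by the following path $\gamma_t\subset\Sigma_\epsilon$. If $\im t\ge R$ or $\re t\le0$, the path is horizontal. Otherwise it follows the line $\im\tau=R$ and then descends to $t$ with slope $-1$. In both cases $|d\tau|\le\sqrt2\,d\re\tau$, so
\[
\int_{\gamma_t}|e^{\tau-t}|\,|d\tau|\le\sqrt2.
\]

\emph{The contraction.} Consider the continuous functions on $\Sigma_\epsilon$ that are holomorphic in the interior and bounded by $4M$, with the supremum norm. Put
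\[
(\mathcal F_\epsilon v)(t):=\int_{\gamma_t}e^{\tau-t}H_\epsilon\bigl(X_\epsilon(\tau),v(\tau)\bigr)\,d\tau.
\]
The set $\Sigma_\epsilon$ is simply connected and the integrand decays exponentially as $\re\tau\to-\infty$. By Cauchy's theorem, $e^t\mathcal F_\epsilon v$ is therefore a primitive of $e^tH_\epsilon(X_\epsilon,v)$. Moreover $|\mathcal F_\epsilon v|\le2\sqrt2M<4M$, and $\mathcal F_\epsilon$ has Lipschitz constant at most $\sqrt2/4<\frac12$. Its fixed point $v_\epsilon$ solves $\dot v=-v+H_\epsilon$, and we set
\[
\phi_+^\epsilon(X_\epsilon(t)):=X_\epsilon(t)^2v_\epsilon(t).
\]
The same construction on the mirror image of $\Sigma_\epsilon$ gives $\phi_-^\epsilon$.

\emph{The properties.} The positive $x$-axis corresponds to the half-line $t\le-R$ and the lines $\im t=\pm\pi/\epsilon$. There the paths are horizontal, and $X_\epsilon$ has period $2\pi i/\epsilon$. So the Picard iterates of the two constructions, started at $v=0$, agree there. This proves item 1.

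The iterates converge uniformly and are holomorphic in parameters, hence so is their limit. Next, $\Sigma_\epsilon\subset\Sigma_0$ and the paths do not depend on $\epsilon$. Thus, in the supremum norm on $\Sigma_\epsilon$,
\[
\|v_\epsilon-v_0\|\le2\|\mathcal F_\epsilon v_0-\mathcal F_0v_0\|.
\]
The right side tends to $0$ by \eqref{eq:X} and because $H_\epsilon\to H_0$ uniformly (apply the maximum principle in $x$). Since $X_\epsilon^{-1}(x)\to-1/x$ for fixed $x<0$, item 2 follows.

For real data the two constructions are complex conjugates of each other. So the graph of $\phi_+^\epsilon$ over $(0,\epsilon)$ is a real orbit. In backward time it stays bounded and approaches the segment $\{x=\epsilon,\ |y|\le4M\epsilon^2\}$. On this segment $\partial\dot y/\partial y<0$, so the saddle is its only nonempty compact invariant subset. The orbit therefore tends to the saddle in backward time.
\end{proof}

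\subsection{The jump}
Let $y_1,y_2$ be two solutions of \eqref{eq:ode} with values in $|y|\le\rho$. Their difference $d=y_1-y_2$ solves the linear equation
\[
x(x-\epsilon)d'=\bigl(-1-ax+xq(x)\bigr)d,\qquad q(x):=\frac1x\int_0^1\partial_yg(x,y_2+\theta d)\,d\theta,
\]
and by \eqref{eq:bounds},
\begin{equation}\label{eq:q}
|q|\le M(|x|+|y_1|+|y_2|).
\end{equation}
Comparison with \eqref{eq:hom} shows that, on either side of $x=0$,
\begin{equation}\label{eq:diff}
y_1(x)-y_2(x)=\mathrm{const}\cdot E^\epsilon(x)\,e^{J(x)},\qquad J(x):=\int_0^x\frac{q(\xi)}{\xi-\epsilon}\,d\xi,
\end{equation}
provided the integral converges.

\begin{lemma}\label{lem:jump}
For all small $\epsilon\ge0$ there is a number $S^\epsilon$ such that
\begin{equation}\label{eq:jump}
\phi_-^\epsilon(x)-\phi_+^\epsilon(x)=2\pi i\,S^\epsilon E^\epsilon(x)\,e^{\cO(x)},\qquad-r\le x<0.
\end{equation}
It is uniformly bounded, real for real data, and holomorphic in parameters, and $S^\epsilon\to S^0$ as $\epsilon\to0$.
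\end{lemma}
\begin{proof}
Apply \eqref{eq:diff} to $\phi_-^\epsilon$ and $\phi_+^\epsilon$. By \eqref{eq:q} we have $q(\xi)=\cO(\xi)$, and $|\xi|\le|\xi-\epsilon|$ for $\xi<0$. So $J=\cO(x)$, which is \eqref{eq:jump}. Since $|E^\epsilon(-r)|$ is bounded below, setting $x=-r$ shows that $S^\epsilon$ is bounded. Consequently
\[
S^\epsilon=\frac{\phi_-^\epsilon(x)-\phi_+^\epsilon(x)}{2\pi i\,E^\epsilon(x)}+\cO(x).
\]
For fixed $x$, Lemma \ref{lem:phi} shows that the quotient is real for real data, holomorphic in parameters, and continuous at $\epsilon=0$. These properties pass to the uniform limit $x\to0^-$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:cm}}
Let $\epsilon=0$, and let $S^0$ be the number from Lemma \ref{lem:jump}. The functions $\phi_\pm^0$ glue along $(0,r)$ to a bounded holomorphic function $\phi$ on the disc $|x|<r$ slit along the negative axis. By Cauchy's formula and \eqref{eq:jump},
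\[
\phi(x)=\frac1{2\pi i}\int_{|\xi|=r}\frac{\phi(\xi)}{\xi-x}\,d\xi+S^0\int_0^r\frac{e^{-1/u}u^{-a}(1+\cO(u))}{u+x}\,du,\qquad0<x<r,
\]
where the $\cO(u)$-term does not depend on $x$. The first term is holomorphic in $|x|<r$ and has Taylor coefficients $\cO(r^{-k})$. The second is $C^\infty$ on $[0,r)$, because the factor $e^{-1/u}$ allows differentiation under the integral to any order. So $\phi$ is a smooth solution of \eqref{eq:ode} on $[0,r)$ with $\phi(0)=0$, and its Taylor series must be $\widehat m^0$. Substituting $u=1/z$, we obtain for large $k$
\begin{align*}
m_k^0&=(-1)^kS^0\int_{1/r}^\infty e^{-z}z^{k+a-1}\bigl(1+\cO(z^{-1})\bigr)\,dz+\cO(r^{-k})\\
&=(-1)^kS^0\,\Gamma(k+a)\bigl(1+\cO(k^{-1})\bigr)+\cO(r^{-k}).
\end{align*}
This proves item \ref{cm1}. It also shows that $\widehat m^0$ diverges if $S^0\ne0$ and converges if $S^0=0$, which is item \ref{cm2}.

Analyticity in parameters is part of Lemma \ref{lem:jump}. For \eqref{eq:KSform}, that lemma shows that $S^0$ is bounded and holomorphic in $(f_2^0,\mu)$, for $f_2^0$ in a complex neighborhood of the given interval and $|\mu|<1$. By Cauchy's estimates, $\partial S^0/\partial f_2^0$ differs by $\cO(\mu)$ from its value at $\mu=0$. At $\mu=0$, \eqref{eq:rec} gives $m_k^0+(k-1+a)m_{k-1}^0=f_k^0$. Multiplying by $(-1)^k/\Gamma(k+a)$ and summing, we get
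\[
S^0=\sum_{k\ge2}\frac{(-1)^kf_k^0}{\Gamma(k+a)},
\]
and item \ref{cm3} follows.\qed

\section{The analytic weak-stable manifold $W^{ws}$: proof of Theorem \ref{thm:ws}}\label{sec:node}
Let $\epsilon>0$ be small and nonresonant, and let $S^\epsilon$ be the number from Lemma \ref{lem:jump}. We drop the superscript $\epsilon$ on $\phi_\pm$ and $E$.

\subsection{The connection formula}
\begin{lemma}\label{lem:conn}
Put $\kappa:=\pi S^\epsilon/\sin\pi\lambda$, and let $Z:=\kappa E$ for $x>0$ and $Z:=\kappa e^{i\pi\lambda}E$ for $x<0$. For $x\in[-r,\epsilon)\setminus\{0\}$, and as long as $m$ stays in $|y|\le\rho$,
\begin{equation}\label{eq:conn}
m(x)-\phi_+(x)=Z(x)\,e^{J(x)},
\end{equation}
where $J$ is given by \eqref{eq:diff} with $y_1=m$ and $y_2=\phi_+$. Moreover, $Z=T+\cO(x^2)$.
\end{lemma}
\begin{proof}
The function $m$ is holomorphic in a small disc around $0$. On each half of this disc, \eqref{eq:diff} holds for $m$ and $\phi_\pm$, with $|x|^\lambda$ replaced by $x^\lambda$, $0\le\pm\arg x\le\pi$. The integral $J$ tends to $0$ with $x$, since $q$ is bounded and $\epsilon>0$. So there are constants $\kappa_\pm$ with
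\[
\lim_{x\to0^+}\frac{m-\phi_\pm}{E}=\kappa_\pm,\qquad\lim_{x\to0^-}\frac{m-\phi_\pm}{E}=\kappa_\pm e^{\pm i\pi\lambda}.
\]
Since $\phi_+=\phi_-$ for $x>0$, we have $\kappa_+=\kappa_-$. Subtracting the two limits on the negative side eliminates $m$, and \eqref{eq:jump} gives
\begin{equation}\label{eq:key}
2\pi iS^\epsilon=\kappa_+\bigl(e^{i\pi\lambda}-e^{-i\pi\lambda}\bigr).
\end{equation}
Hence $\kappa_+=\kappa$, and \eqref{eq:conn} follows from \eqref{eq:diff}.

Finally, $Z=T$ for $x>0$, while $Z=T+i\pi S^\epsilon E$ for $x<0$. Here $S^\epsilon E=\cO(x^2)$, by \eqref{eq:jump} and $|\phi_\pm|\le4Mx^2$.
\end{proof}

On $(0,\epsilon)$ the graph of $\phi_+$ is $W^u$ and $J$ is real. By \eqref{eq:conn}, $m-\phi_+$ has the sign of $\kappa$ there, which is the sign of $(-1)^NS^\epsilon$. This proves item \ref{ws1}.

\subsection{The estimate}
We prove item \ref{ws2} by showing that $J=\cO(x)$. We may decrease $r$, independently of $\epsilon$, and we take $\epsilon\le r$ and $Mr\le\frac12$. Fix $x\in[-r,\frac34\epsilon]\setminus\{0\}$ with $|T(x)|\le\rho/4$, so that $|Z(x)|\le\rho/4+\cO(r^2)$.

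For $\xi$ between $0$ and $x$, equation \eqref{eq:hom} reads $\xi E'=(1+a\xi)E/(\epsilon-\xi)$. So $E$ increases with $|\xi|$, and $E/(\epsilon-\xi)\le2|x|\,|E'|$. Also $|\xi|\le3(\epsilon-\xi)$. Since $|Z|=|\kappa|E$, it follows that
\begin{equation}\label{eq:int}
\left|\int_0^x\frac{|\xi|+|Z(\xi)|}{\epsilon-\xi}\,d\xi\right|\le3|x|+2|x|\,|Z(x)|=\cO(x).
\end{equation}

Now continue $m$ from $0$ towards $x$. As long as it exists and $|J|\le1$, \eqref{eq:conn} gives
\[
|m(\xi)|\le4M\xi^2+e\,|Z(\xi)|\le\tfrac e4\rho+\cO(r^2).
\]
Then $q=\cO(|\xi|+|Z(\xi)|)$ by \eqref{eq:q}, and so $J=\cO(x)$ by \eqref{eq:int}. For small $r$ these bounds give $|m|\le\frac34\rho$ and $|J|\le\frac12$. The continuation therefore cannot stop before $x$, and
\[
m(x)=\phi_+(x)+Z(x)\bigl(1+\cO(x)\bigr)=T(x)+\cO\bigl(x^2+|x|\,|T(x)|\bigr).
\]
This is \eqref{eq:track}.

\subsection{Completing the proof of Theorem \ref{thm:ws}}
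It remains to compare $T$ with $\overline V^\epsilon$. The example \eqref{eq:model} satisfies Hypothesis \ref{hyp} with the same $a^\epsilon$, and so has the same function $E$. We mark its other quantities by a star. By Section \ref{sec:example} and Theorem \ref{thm:cm}, $S_*^\epsilon\to S_*^0=1$.

Since $g_*$ does not depend on $y$, we have $J_*=0$, and Lemma \ref{lem:conn} applies without any restriction on the size of $m_*$. It gives $m_*=T_*+\cO(\epsilon^2)$ for $|x|\le\frac34\epsilon$. By Lemma \ref{lem:model},
\[
T(\epsilon\overline x)=\frac{S^\epsilon}{S_*^\epsilon}\,T_*(\epsilon\overline x)=\frac{S^\epsilon}{S_*^\epsilon}\,(-1)^N\epsilon\overline V^\epsilon(\overline x)+\cO(\epsilon^2),\qquad|\overline x|\le\tfrac34.
\]
If $|\overline V^\epsilon(\overline x)|\le K$, then $T(\epsilon\overline x)=\cO(\epsilon)$, with a constant depending on $K$. So item \ref{ws2} applies for small $\epsilon$ and yields $m(\epsilon\overline x)=T(\epsilon\overline x)+\cO(\epsilon^2)$. Dividing by $\epsilon$ and using $S^\epsilon/S_*^\epsilon\to S^0$ proves item \ref{ws3}.\qed

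\section{Discussion}\label{sec:discussion}
The only fixed-point problem in the proof, that of Lemma \ref{lem:phi}, does not see the resonances. They enter through the one-line identity \eqref{eq:key}, which is why uniformity in $\alpha$ costs nothing. The contraction is obtained by shrinking the radius $r$, and this affects the coefficients $m_k^0$ only through a term $\cO(r^{-k})$, negligible next to $\Gamma(k+a^0)$. For this reason no smallness of the nonlinearity and no bound on $a^0$ is needed.

By \eqref{eq:jump}, the number $S^0$ (written $S_\infty^0$ in \cite{KS}) is the Stokes constant that measures the gap between the two sectorial center manifolds. Identity \eqref{eq:key} is also informative at a resonance. If $\lambda$ is an integer and an analytic weak-stable manifold exists, its derivation is unchanged and gives $S^\epsilon=0$. So when $S^0\ne0$ there is no such manifold at any small resonant $\epsilon$. This recovers Rousseau's parametric resurgence \cite{Rou05,Rou20} for the translational invariant.

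As in \cite{KS}, the quantitative estimate stops at $x=\frac34\epsilon$. Any fixed fraction of $\epsilon$ below $1$ would do, but $J$ may grow logarithmically as $x$ approaches the saddle. Deciding whether $S^0\neq0$ for a given nonlinear system remains a separate problem.

\end{document}
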